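# A short proof of well-posedness and of the global attractor for non-local PDEs with discrete state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezounenko and Zagalak proved that a non-local parabolic equation with a discrete state-dependent delay generates a dissipative dynamical system on its solution manifold. They obtained a compact global attractor under an extra condition, $q=0$, on the delay. We give a short, self-contained proof of these results. We solve for the right-hand side of the equation instead of the solution. A single contraction inequality then gives global existence, uniqueness, continuous dependence and the smoothing estimate that produces the attractor. The proof uses no Galerkin approximation, weak limits, Gronwall lemma or Hölder regularity theory, and it does not need $q=0$.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $A$ be a positive self-adjoint operator in $L^2(\Omega)$ with compact resolvent. Fix an orthonormal basis with $Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Write $x^k=\langle x,e_k\rangle$.

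Let $E_s=D(A^s)$ with norm $|x|_s=\|A^sx\|_{L^2}$, taking the completion if $s<0$, and put $|x|=|x|_0$. The inclusion $E_s\subset E_{s'}$ is compact for $s>s'$.

Fix $r>0$ and $d\ge0$, and write $u_t(\theta)=u(t+\theta)$ for $\theta\in[-r,0]$. The problem is

$$\dot u(t)+Au(t)+du(t)=F(u_t),\qquad u_0=\varphi,\qquad\text{where }F(\psi)=b\big(B\psi(-\eta(\psi))\big).\tag{1}$$

**Spaces.** Let $\operatorname{Lip}\varphi$ denote the Lipschitz constant of $\varphi:[-r,0]\to E_{-1/2}$. Fix any $\alpha\in(\frac12,1)$. We use three Banach spaces, with continuous inclusions $Z\subset\mathcal L\subset H$:

$$
\begin{aligned}
H&=\{\varphi\in C([-r,0];E_{-1/2}):\varphi(0)\in E_{1/2}\},&\|\varphi\|_H&=\max|\varphi|_{-1/2}+|\varphi(0)|_{1/2},\\
\mathcal L&=\{\varphi\in H:\operatorname{Lip}\varphi<\infty\},&\|\varphi\|_{\mathcal L}&=\|\varphi\|_H+\operatorname{Lip}\varphi,\\
Z&=C^1([-r,0];E_{-1/2})\cap C([-r,0];E_\alpha),&\|\varphi\|_Z&=\max|\varphi|_\alpha+\max|\dot\varphi|_{-1/2}.
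\end{aligned}
$$

The *solution manifold* is

$$X=\{\varphi\in\mathcal L\cap C^1([-r,0];E_{-1/2}):\ \dot\varphi(0)+A\varphi(0)+d\varphi(0)=F(\varphi)\},$$

with the metric of $\mathcal L$. This is the metric used in [RZ], because $\operatorname{Lip}\varphi=\max|\dot\varphi|_{-1/2}$ for $C^1$ functions.

**Hypotheses.** These are the hypotheses of [RZ].

- The function $b:\mathbb R\to\mathbb R$ has Lipschitz constant $L_b$, and $|b|\le M_b$.
- The map $B:E_{-1/2}\to E_0$ has Lipschitz constant $L_B$.
- The delay $\eta:H\to[0,r]$ satisfies, for some $L_\eta>0$ and $q\ge0$,

$$|\eta(\varphi)-\eta(\psi)|\le L_\eta\Big(q\,|\varphi(0)-\psi(0)|_{1/2}^2+\int_{-r}^0|\varphi-\psi|_{-1/2}^2\,d\theta\Big)^{1/2}.\tag{2}$$

**Definitions.** As in [RZ], a *solution* on $[0,T]$ is a function

$$u\in C([-r,T];E_{-1/2})\cap C([0,T];E_{1/2})\cap L^2(0,T;E_1),\qquad \dot u\in L^\infty(0,T;E_{-1/2}),$$

such that $u_0=\varphi$ and

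$$-\int_0^T\langle u,\dot v\rangle\,dt+\int_0^T\langle Au+du-F(u_t),v\rangle\,dt=\langle\varphi(0),v(0)\rangle\tag{3}$$

for all $v\in L^2(0,T;E_0)$ with $\dot v\in L^2(0,T;E_{-1})$ and $v(T)=0$.

For a semigroup $S_t$, a set *absorbs* $Q$ if it contains $S_tQ$ for all large $t$. The semigroup is *dissipative* if one bounded set absorbs every bounded set. A *global attractor* is a compact set $\mathcal A$ such that $S_t\mathcal A=\mathcal A$ for all $t\geq0$, and $\sup_{\varphi\in Q}\operatorname{dist}(S_t\varphi,\mathcal A)\to0$ as $t\to\infty$ for every bounded $Q$.

**Theorem.** *Assume the hypotheses above, with any $q\ge0$.*

1. *For every $\varphi\in\mathcal L$ and $T>0$, problem (1) has a unique solution on $[0,T]$. It satisfies $\dot u\in L^2(0,T;E_0)\cap C([0,T];E_{-1/2})$.*

2. *The maps $S_t\varphi=u_t$ form a semigroup on $\mathcal L$. They are Lipschitz on bounded sets, uniformly for bounded $t$. The set $X$ is closed in $\mathcal L$, with $S_tX\subset X$ for $t\ge0$ and $S_t\mathcal L\subset X$ for $t\ge r$. The map $(t,\varphi)\mapsto S_t\varphi$ is continuous on $[0,\infty)\times X$.*

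3. *The dynamical system $(S_t,X)$ is dissipative and has a global attractor $\mathcal A$. For every $\alpha\in(\frac12,1)$, the set $\mathcal A$ is compact in $Z$ and attracts all bounded subsets of $\mathcal L$ in the norm of $Z$.*

## 2. Earlier work and what is new

**Known results.** Rezounenko [R] treated delays that are Lipschitz in the norm of $C([-r,0];E_{-1/2})$. He proved existence and uniqueness and found an absorbing ball in $Z$. Under an additional invariance assumption, he obtained an attractor in the weaker metric of $H$.

Rezounenko and Zagalak [RZ, Theorems 1 and 2 and Section 4] introduced $X$, following Walther [W]. They proved parts 1 and 2 and dissipativity. For $q=0$ they proved that there is a global attractor, bounded in $Z$.

Chueshov and Rezounenko [CR] obtained finite-dimensional global and exponential attractors for a much wider class of nonlinearities. Their delay is Lipschitz on $C([-r,0];E_0)$. This includes (2) with $q=0$, but not with $q>0$ (see Section 4).

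Contraction arguments have been used in other phase spaces. Krisztin and Rezounenko [KR] use one on short time intervals for classical solutions, with $\varphi\in C^1([-r,0];E_0)$ and $\varphi(0)\in D(A)$. Frohberg, Aigner and Waurick [FW, AW1] treat ordinary equations in exponentially weighted Sobolev spaces, using a projection onto Lipschitz histories followed by continuation. The paper [AW2] extends that method to local well-posedness for evolutionary PDEs. Abstract equations with state-dependent delay are also studied in [HW, HFW]; I have not compared their hypotheses with the present ones.

**What is new.** The main contribution is the proof. The table compares it with the two earlier proofs of the attractor theorem known to me.

| Step | [RZ] | [CR] | Here |
|---|---|---|---|
| Existence | Galerkin scheme, theory of delay ODEs, weak-* limit, trace theorem | The same, with Aubin–Dubinskii compactness | Inequality (11) |
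| Uniqueness, dependence on data | Singular integral inequality, further Galerkin estimates | Energy estimates, Gronwall lemma | Inequality (11) |
| Absorbing set | Quoted from [R] | Separate dissipativity estimate | Estimate (9) for a solution |
| Compactness | Hölder regularity of $\dot u$, using $q=0$ | Hölder bounds for $u$ and $\dot u$ | Estimate (9) for a difference |

Two observations account for the simplification.

First, every forcing term bounded by $\sup|F|$ produces a trajectory with a Lipschitz bound known in advance. So the fixed point problem for the forcing term can be posed on an ordinary ball, on any time interval, with no cut-off or continuation.

Second, compactness follows from comparing two solutions at the same time, and the contraction inequality already does this. The proof in [RZ] compares one solution at two times to get equicontinuity of $\dot u$, and that is where it uses $q=0$.

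As a result, the attractor exists for every $q\ge0$. Section 4 shows that it also has finite fractal dimension. To my knowledge both statements are new for $q>0$.

**Borrowed ideas.** Property (4) below is the "almost Lipschitz" property of [MNP], also used in [R, RZ]. Exponential weights go back to Morgenstern and to Bielecki [B]. Taking the right-hand side as the unknown is a familiar device, for example for differential inclusions. The linear estimates and the $\omega$-limit construction are standard [T], and the compactness of $Z\subset H$ is used in [R]. Smoothing estimates for differences are a standard tool for attractors [EMZ, MP]. Everything needed from these sources is proved below. Beyond elementary functional analysis, we use only Banach's fixed point theorem and the Arzelà–Ascoli theorem.

## 3. Proof of the theorem

Replacing $A$ by $A+d$ changes each norm to an equivalent one, and changes only the constants in the hypotheses. So **we assume $d=0$**.

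We use just two properties of $F$. There are constants $M$ and $\ell(\rho)$ such that

$$|F|\le M,\qquad |F(\varphi)-F(\psi)|\le\ell(\rho)\,\|\varphi-\psi\|_H\quad\text{whenever }\|\varphi\|_{\mathcal L},\|\psi\|_{\mathcal L}\le\rho.\tag{4}$$

The first holds with $M=M_b|\Omega|^{1/2}$. For the second, note that

$$|\varphi(-\eta(\varphi))-\psi(-\eta(\psi))|_{-1/2}\le\operatorname{Lip}\varphi\cdot|\eta(\varphi)-\eta(\psi)|+\|\varphi-\psi\|_H .$$

By (2) we may therefore take $\ell(\rho)=L_bL_B(1+\rho L_\eta\sqrt{q+r})$.

### 3.1. The linear equation

For $\varphi\in\mathcal L$ and $f\in C([0,T];E_0)$, define $u=U(\varphi,f)$ by $u_0=\varphi$ and

$$u(t)=e^{-tA}\varphi(0)+\int_0^te^{-\sigma A}f(t-\sigma)\,d\sigma,\qquad 0\le t\le T.\tag{5}$$

Equivalently, the coordinates of $u$ solve

$$\dot u^k+\lambda_ku^k=f^k\ \text{ on }[0,T],\qquad u^k(0)=\varphi(0)^k.\tag{6}$$

The map $U$ is linear in the pair $(\varphi,f)$.

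**Lemma 1.** *The function $u=U(\varphi,f)$ belongs to*

$$C([0,T];E_{1/2})\cap L^2(0,T;E_1)\cap C^1([0,T];E_{-1/2}),$$

*and $\dot u=f-Au\in L^2(0,T;E_0)$. The solutions of (1) are exactly the functions $u=U(\varphi,f)$ for which $f(t)=F(u_t)$ on $[0,T]$.*

*Proof.* Square (6) and integrate:

$$\lambda_k|u^k(t)|^2+\int_0^t\big(|\dot u^k|^2+\lambda_k^2|u^k|^2\big)\,ds=\lambda_k|u^k(0)|^2+\int_0^t|f^k|^2\,ds .$$

The right side is at most its value at $t=T$, which is summable in $k$. Hence $\sum_k u^ke_k$ converges in $C([0,T];E_{1/2})$ and in $L^2(0,T;E_1)$. In particular, $f-Au\in C([0,T];E_{-1/2})\cap L^2(0,T;E_0)$. The identity $u(t)=u(0)+\int_0^t(f-Au)\,ds$ holds in each coordinate, hence in $E_{-1/2}$. This proves the first statement.

Suppose now that $f(t)=F(u_t)$, and let $v$ be a test function. Multiply (6) by $v^k$, integrate by parts and sum over $k$ to get (3). The sums converge by the Cauchy–Schwarz inequality. For the boundary term, $v(0)\in E_{-1/2}$ because

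$$\lambda_k^{-1}|v^k(0)|^2=-2\lambda_k^{-1}\int_0^Tv^k\dot v^k\,dt\le\int_0^T\big(|v^k|^2+\lambda_k^{-2}|\dot v^k|^2\big)\,dt .$$

Conversely, let $u$ be a solution. By the definition of a solution and $\varphi\in\mathcal L$, the map $t\mapsto u_t$ is bounded in $\mathcal L$ and continuous in $H$. So $f(t)=F(u_t)$ is continuous by (4). Taking $v=\chi(t)e_k$ with $\chi\in C_c^\infty(0,T)$ in (3) gives the equation in (6), and $u_0=\varphi$ gives the initial value. ∎

Put

$$\gamma=\lambda_1/2,\qquad\tau=r+1,\qquad\|f\|_\omega=\max_{0\le t\le T}e^{-\omega t}|f(t)|\quad(\omega\ge0).$$

**Lemma 2.** *There is a constant $C$, depending only on $\lambda_1$, $r$ and $\alpha$, such that $u=U(\varphi,f)$ satisfies the following for all $\omega\ge0$ and $t\in[0,T]$:*

$$\|u_t\|_H\le C\big(\|\varphi\|_H+(\gamma+\omega)^{-1/2}e^{\omega t}\|f\|_\omega\big),\tag{7}$$

$$\|u_t\|_{\mathcal L}\le C\big(\|\varphi\|_{\mathcal L}+e^{\omega t}\|f\|_\omega\big),\tag{8}$$

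$$\|u_t\|_Z\le C\big(e^{-\gamma t}\|\varphi\|_H+e^{\omega t}\|f\|_\omega\big)\qquad\text{if }t\ge\tau.\tag{9}$$

*Proof.* For $0\le\beta\le1$ and $y>0$ we have $y^\beta\le\max(1,y)\le e^{y/2}$. Taking $y=\lambda_ks$ gives $\|A^\beta e^{-sA}\|\le s^{-\beta}e^{-\gamma s}$ for $s>0$. Insert this in (5) and use

$$\int_0^\infty\sigma^{-\beta}e^{-(\gamma+\omega)\sigma}\,d\sigma=\Gamma(1-\beta)(\gamma+\omega)^{\beta-1}\qquad(\beta<1).$$

For $\frac12\le\beta<1$ and $0<s\le T$ we obtain

$$|u(s)|_\beta\le s^{1/2-\beta}e^{-\gamma s}|\varphi(0)|_{1/2}+\Gamma(1-\beta)(\gamma+\omega)^{\beta-1}e^{\omega s}\|f\|_\omega.\tag{10}$$

We also have, using $\dot u=f-Au$ for the second inequality,

$$|u(s)|_{-1/2}\le\lambda_1^{-1}|u(s)|_{1/2},\qquad|\dot u(s)|_{-1/2}\le|u(s)|_{1/2}+\lambda_1^{-1/2}e^{\omega s}\|f\|_\omega .$$

Now $u=\varphi$ on $[-r,0]$, and $\operatorname{Lip}u_t\le\operatorname{Lip}\varphi+\max_{[0,t]}|\dot u|_{-1/2}$. So (10) with $\beta=\frac12$ gives (7) and (8).

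If $t\ge\tau$, every $s\in[t-r,t]$ satisfies $s\ge1$ and $e^{-\gamma s}\le e^{\gamma r}e^{-\gamma t}$. So (10) with $\beta=\frac12$ and $\beta=\alpha$ gives the bound (9). Finally, (10) with any $\beta\in(\alpha,1)$ shows that $u([1,T])$ is relatively compact in $E_\alpha$. Since $u$ is continuous in $E_{1/2}$, it is continuous in $E_\alpha$ on $[1,T]$, so indeed $u_t\in Z$. ∎

### 3.2. The contraction: proof of part 1

Fix $R>0$ and let $\|\varphi\|_{\mathcal L},\|\psi\|_{\mathcal L}\le R$. The ball

$$\mathcal F=\{f\in C([0,T];E_0):\ |f(t)|\le M\text{ for all }t\}$$

is complete in each of the equivalent norms $\|\cdot\|_\omega$. For $f\in\mathcal F$ define

$$(\Phi_\varphi f)(t)=F\big(U(\varphi,f)_t\big).$$

By (8) with $\omega=0$, every segment $U(\varphi,f)_t$ has $\mathcal L$-norm at most $\rho=C(R+M)$. So (4) applies to all these segments with the single constant $\ell=\ell(\rho)$. Since $t\mapsto U(\varphi,f)_t$ is continuous in $H$, the map $\Phi_\varphi$ sends $\mathcal F$ into itself.

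Choose $\omega=(2C\ell)^2$, which does not depend on $T$. By (4), and by (7) applied to $U(\varphi-\psi,f-g)$, all $f,g\in\mathcal F$ satisfy

$$\boxed{\ \|\Phi_\varphi f-\Phi_\psi g\|_\omega\le C\ell\,\|\varphi-\psi\|_H+\tfrac12\|f-g\|_\omega.\ }\tag{11}$$

Taking $\psi=\varphi$ shows that $\Phi_\varphi$ is a contraction, so it has a unique fixed point $f_\varphi\in\mathcal F$. By Lemma 1 and $|F|\le M$, the solutions of (1) correspond exactly to the fixed points of $\Phi_\varphi$ in $\mathcal F$. Thus $U(\varphi,f_\varphi)$ is the unique solution, and Lemma 1 gives its regularity. This proves part 1.

### 3.3. The semiflow: proof of part 2

Equations (6) with $f(t)=F(u_t)$ are preserved by restriction and by time shifts, and $u_t\in\mathcal L$ by (8). By uniqueness, the solutions for different $T$ agree, and $S_t\varphi=u_t$ is a semigroup on $\mathcal L$.

Putting $f=f_\varphi$ and $g=f_\psi$ in (11) gives

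$$\|f_\varphi-f_\psi\|_\omega\le2C\ell\,\|\varphi-\psi\|_H .$$

Apply (8) and (9) to the difference of the two solutions, which is $U(\varphi-\psi,f_\varphi-f_\psi)$. With $C_R=C(1+2C\ell)$ we get, for $\|\varphi\|_{\mathcal L},\|\psi\|_{\mathcal L}\le R$,

$$\|S_t\varphi-S_t\psi\|_{\mathcal L}\le C_Re^{\omega t}\|\varphi-\psi\|_{\mathcal L}\qquad(t\ge0),\tag{12}$$

$$\|S_\tau\varphi-S_\tau\psi\|_Z\le C_Re^{\omega\tau}\|\varphi-\psi\|_H.\tag{13}$$

Estimate (12) is the Lipschitz property claimed in part 2.

The $C^1$ functions form a closed subspace of $\mathcal L$. On this subspace the map $\varphi\mapsto\dot\varphi(0)+A\varphi(0)-F(\varphi)\in E_{-1/2}$ is continuous, so $X$ is closed.

By Lemma 1, each solution is $C^1$ on $[0,\infty)$ with values in $E_{-1/2}$, and $\dot u(t)+Au(t)=F(u_t)$ for every $t\ge0$. Hence $u_t\in X$ for $t\ge r$.

If $\varphi\in X$, the left and right derivatives of $u$ at $0$ agree, by the definition of $X$. Then $u\in C^1([-r,\infty);E_{-1/2})\cap C([0,\infty);E_{1/2})$. It follows that $u_t\in X$ for all $t\ge0$. By uniform continuity on compact intervals, $t\mapsto u_t$ is continuous in $X$. Together with (12), this gives joint continuity and proves part 2.

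### 3.4. The attractor: proof of part 3

**A bounded absorbing set.** Apply (9) with $\omega=0$ to $U(\varphi,f_\varphi)$:

$$\|S_t\varphi\|_Z\le C\big(e^{-\gamma t}\|\varphi\|_H+M\big)\qquad(t\ge\tau).$$

So the ball $\mathcal D=\{\varphi\in Z:\|\varphi\|_Z\le C(M+1)\}$ absorbs every bounded subset of $\mathcal L$.

**A compact absorbing set.** The inclusion $Z\subset H$ is compact. Indeed, a bounded sequence $(\varphi_n)$ in $Z$ is uniformly Lipschitz in $E_{-1/2}$. Its values lie in a ball of $E_\alpha$, which is relatively compact in both $E_{-1/2}$ and $E_{1/2}$. By Arzelà–Ascoli a subsequence converges in $C([-r,0];E_{-1/2})$, and along a further subsequence $\varphi_n(0)$ converges in $E_{1/2}$.

Thus $\mathcal D$ is totally bounded in $H$. It is also bounded in $\mathcal L$, so (13) shows that $S_\tau\mathcal D$ is totally bounded in $Z$. Its closure $\mathcal K$ in $Z$ is therefore compact, and $\mathcal K\subset X$ by part 2. Since $S_t=S_\tau S_{t-\tau}$, the set $\mathcal K$ absorbs every bounded subset of $\mathcal L$. In particular, $(S_t,X)$ is dissipative.

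**The attractor.** The rest is the usual $\omega$-limit construction. Choose $t_0$ such that $S_t\mathcal K\subset\mathcal K$ for $t\ge t_0$, and set

$$\mathcal A=\bigcap_{s\ge t_0}\overline{\bigcup_{t\ge s}S_t\mathcal K}\ \subset\ \mathcal K,$$

with closures in $Z$. This set is nonempty and compact in $Z$, hence also in $X$. It consists of the $Z$-limits of sequences $S_{t_n}\varphi_n$ with $t_n\to\infty$ and $\varphi_n\in\mathcal K$.

Let $t_n\to\infty$ and let $(\varphi_n)$ be bounded in $\mathcal L$. Choose $s$ with $S_s\varphi_n\in\mathcal K$ for all $n$. Then $S_{t_n}\varphi_n=S_{t_n-s}S_s\varphi_n$ eventually lies in $\mathcal K$, so a subsequence converges in $Z$, and the limit lies in $\mathcal A$. As the sequences were arbitrary, $\mathcal A$ attracts bounded subsets of $\mathcal L$ in the norm of $Z$.

For invariance, let $t\ge0$ and $a=\lim S_{t_n}\varphi_n\in\mathcal A$, with $t_n\to\infty$ and $\varphi_n\in\mathcal K$. By the previous paragraph, $S_{t_n\pm t}\varphi_n\to a_\pm\in\mathcal A$ along a subsequence. By (12), $S_ta=a_+$ and $S_ta_-=a$. Hence $S_t\mathcal A=\mathcal A$.

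So $\mathcal A$ is a global attractor of $(S_t,X)$. Two compact invariant sets that attract each other coincide, so $\mathcal A$ does not depend on $\alpha$. This completes the proof of the theorem. ∎

## 4. Two complements

Estimate (13) also bounds the dimension of $\mathcal A$, by the standard covering argument [EMZ, MP]. For $q=0$, finite dimensionality in the metric of $X$ is due to [CR].

**Corollary.** *For every $q\ge0$, the attractor has finite fractal dimension in $Z$, and hence in $X$.*

*Proof.* On $\mathcal A$, estimate (13) holds with some constant $\Lambda>0$. Cover the closed unit ball of $Z$ by $N$ sets of $H$-diameter at most $1/(2\Lambda)$.

A set $P\subset\mathcal A$ of $Z$-diameter at most $\delta$ lies in a closed $Z$-ball of radius $\delta$. It therefore splits into $N$ pieces of $H$-diameter at most $\delta/(2\Lambda)$. By (13), $S_\tau P$ is a union of $N$ subsets of $\mathcal A$ of $Z$-diameter at most $\delta/2$.

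Since $S_\tau\mathcal A=\mathcal A$, induction covers $\mathcal A$ by $N^m$ sets of diameter at most $2^{-m}\operatorname{diam}_Z\mathcal A$, for every $m$. So the fractal dimension is at most $\log_2N$. ∎

**An example with $q>0$.** Let

$$\eta(\varphi)=r\min\{1,|\varphi(0)|_{1/2}\}.$$

When $-A$ is the Dirichlet Laplacian, the delay at time $t$ is $r\min\{1,\|\nabla u(t)\|_{L^2}\}$. Condition (2) holds with $q=1$ and $L_\eta=r$, so the theorem and the corollary apply.

The constant histories $\varphi_k\equiv\lambda_k^{-1/2}e_k$ tend to $0$ in $C([-r,0];E_0)$, but $\eta(\varphi_k)=r$ and $\eta(0)=0$. So $\eta$ is not continuous in the norm of that space, and the attractor theorems of [R], [RZ] and [CR] do not cover it.

## References

[AW1] B. Aigner, M. Waurick, *A quick guide to ordinary state-dependent delay differential equations*, arXiv:2410.20613.

[AW2] B. Aigner, M. Waurick, *Evolutionary equations with state-dependent delay*, arXiv:2511.14883.

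[B] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.

[CR] I. Chueshov, A. Rezounenko, *Finite-dimensional global attractors for parabolic nonlinear equations with state-dependent delay*, Commun. Pure Appl. Anal. 14 (2015); arXiv:1412.4293.

[EMZ] M. Efendiev, A. Miranville, S. Zelik, *Exponential attractors for a nonlinear reaction-diffusion system in $\mathbb R^3$*, C. R. Acad. Sci. Paris Sér. I 330 (2000), 713–718.

[FW] J. Frohberg, M. Waurick, *State-dependent delay differential equations on $H^1$*, arXiv:2308.04730.

[HFW] E. Hernández, D. Fernandes, J. Wu, *Existence and uniqueness of solutions, well-posedness and global attractor for abstract differential equations with state-dependent delay*, J. Differential Equations 302 (2021).

[HW] E. Hernández, J. Wu, *Existence, uniqueness and qualitative properties of global solutions of abstract differential equations with state-dependent delay*, Proc. Edinb. Math. Soc. 62 (2019).

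[KR] T. Krisztin, A. Rezounenko, *Parabolic partial differential equations with discrete state-dependent delay: classical solutions and solution manifold*, J. Differential Equations 260 (2016); arXiv:1412.0219.

[MNP] J. Mallet-Paret, R. D. Nussbaum, P. Paraskevopoulos, *Periodic solutions for functional differential equations with multiple state-dependent time lags*, Topol. Methods Nonlinear Anal. 3 (1994), 101–162.

[MP] J. Málek, D. Pražák, *Large time behavior via the method of $\ell$-trajectories*, J. Differential Equations 181 (2002), 243–279.

[R] A. V. Rezounenko, *Non-linear partial differential equations with discrete state-dependent delays in a metric space*, Nonlinear Anal. 73 (2010); arXiv:0904.2308.

[RZ] A. V. Rezounenko, P. Zagalak, *Non-local PDEs with discrete state-dependent delays: well-posedness in a metric space*, Discrete Contin. Dyn. Syst. 33 (2013), 819–835; arXiv:1011.2444. Statements and numbering refer to the arXiv version of November 2010.

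[T] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, Springer, 1988.

[W] H.-O. Walther, *The solution manifold and $C^1$-smoothness for differential equations with state-dependent delay*, J. Differential Equations 195 (2003), 46–65.
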